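# A Short Proof of the Proportional Veto Theorem for Approval Ballots

Claude

*Autonomous unpublished manuscript*

## Abstract

Flexible-voter representation (FVR) forbids electing a candidate over the objection of a large group of voters who each approve many candidates. Halpern, Procaccia, and Suksompong proved that one scoring rule, and up to scaling only one, gives the best possible FVR guarantee at every flexibility threshold. We give a simpler proof of this result and of their formula for the guarantee of an arbitrary scoring rule. On suitably symmetric instances, an above-average score is enough to win. One identity therefore yields both directions of the formula, with no error estimates.

## 1 Introduction

Any method of collective choice must decide how much the objections of a minority should count. For ranked ballots, Moulin [1981] proposed that a group be able to rule out a share of the candidates that matches its share of the electorate. He showed that some candidate always survives these vetoes.

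Halpern, Procaccia, and Suksompong [2025], henceforth HPS, brought this principle to approval ballots. They call a voter *$s$-flexible* if her ballot contains at least an $s$-fraction of the candidates, and they ask what share of the electorate can be $s$-flexible and still disapprove the winner. No rule can promise less than $1-s$. Their main theorem is that a single rule keeps this promise for all $s$ at once: give weight $1/(1-f)$ to a voter who approves an $f$-fraction of the candidates. They also compute the guarantee of every other weighting, and deduce that this one is unique up to scaling.

### 1.1 Overview of Results

In Section 2, we prove the main theorem together with all the other single-winner results of HPS (their Theorems 2.2–2.7). The proofs cover every real threshold and every way of breaking ties, and they use no outside results.

HPS obtain their upper bounds from the fact that the winner scores at least the average. Most of their work goes into showing that these bounds are exact. They spread approvals almost evenly, estimate the imbalance that remains, and take the instance large enough to absorb it. We use instances with no imbalance, on which the averaging step can be reversed. The changes are as follows.

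| Step | Proof in HPS | Proof here |
|---|---|---|
| No rule beats $1-s$ | Nested rounding, then limits in the numbers of candidates and voters | One cyclic instance |
| The weight $1/(1-f)$ achieves $1-s$ | Restate the rule in terms of disapprovals, then average | Average directly |
| The general bound is exact | Bound each rival's excess score, shrink the objecting group to compensate, verify a ten-line estimate, let the electorate grow | The rivals are tied, so the identity behind the upper bound determines the winner |
| Uniqueness | Show that all weights are positive, then compare pairs of flexibilities in both directions | One line |

The second row is only a streamlining, since that argument was already short and we keep its idea. The main saving is in the third row.

### 1.2 Additional Discussion

The theorems of Section 2 and the comparison with the average score are due to HPS. Their multi-winner lower bound (their Theorem 3.1) already uses an exactly symmetric instance, and our cyclic instance is a smaller version of its one-seat case.

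Symmetrizing a profile over permutations of the candidates is a standard device in the study of scoring rules; see, e.g., Young [1975]. For ranked ballots, Baharad and Nitzan [2002] and Kondratev and Nesterov [2020] derive tight quotas for positional scoring rules in a similar spirit. Our contribution is the observation that symmetrizing over all candidates *except the intended winner* makes the estimates of HPS unnecessary.

The class of rules considered here goes back to Fishburn [1979]; see also Bardal and Endriss [2025]. Recent work on proportional veto treats ranked committee elections [Aziz et al., 2026] and collective consent [Dong et al., 2026]. We are not aware of another proof of the results of HPS.

## 2 Single-Winner Voting

### 2.1 Preliminaries

An instance has $n\ge1$ voters and a set $M$ of $m\ge 1$ candidates. Voter $i$ approves a set $A_i\subseteq M$ and has *flexibility* $f_i=|A_i|/m$. A rule $R$ assigns one winner to each instance.

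For $s\in(0,1)$, an *$s$-objector* is a voter with $f_i\ge s$ who does not approve the winner. Let $\mathrm{FVR}(R,s)$ be the supremum, over all instances, of the fraction of voters who are $s$-objectors. Equivalently, it is the least $r$ for which every group of more than $rn$ voters with $f_i\ge s$ always contains someone who approves the winner. A rule is *FVR-optimal* if $\mathrm{FVR}(R,s)=1-s$ for every $s\in(0,1)$.

Let $F=\mathbb Q\cap(0,1)$. A *weight function* is a map $w:F\to\mathbb R_{\ge0}$ that is not identically zero. Empty and full ballots do not distinguish between candidates, so we put $w(0)=w(1)=0$. A *scoring rule* $R^w$ elects a candidate $a$ that maximizes
$$\mathrm{sc}(a)=\sum_{i:\,a\in A_i}w(f_i),$$
with ties broken in any way. We write $R_{\mathrm{OPT}}$ for a scoring rule with $w(f)=1/(1-f)$ on $F$.

### 2.2 Lower Bound

We begin with the benchmark.

**Theorem 2.1.** *Every rule $R$ satisfies $\mathrm{FVR}(R,s)\ge1-s$ for all $s\in(0,1)$.*

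*Proof.* Take a fraction $\ell/m\in[s,1)$. Place $m$ candidates on a circle, and let each of the $m$ arcs of $\ell$ consecutive candidates be the ballot of one voter. Whoever wins, a $(1-\ell/m)$-fraction of the voters are $s$-objectors, and $\ell/m$ can be arbitrarily close to $s$. ∎

### 2.3 Optimal Scoring Rule

Given a weight function $w$, define the *margin* of a candidate $a$ as
$$\mu(a)=\frac1n\Big(\mathrm{sc}(a)-\frac1m\sum_{b\in M}\mathrm{sc}(b)\Big).$$

**Lemma 2.2.** *The margin $\mu(a)$ is the average of the voters' contributions, where voter $i$ contributes*
$$(1-f_i)\,w(f_i)\ \text{ if } a\in A_i,\qquad -f_i\,w(f_i)\ \text{ if } a\notin A_i .$$
*The winner under $R^w$ has nonnegative margin. Conversely, if $\mu(a)>0$ and all other candidates have equal scores, then $a$ wins.*

*Proof.* Voter $i$ adds $w(f_i)$ to an $f_i$-fraction of the scores, and hence adds $f_iw(f_i)$ to their mean. This gives the formula. The margins sum to zero, so the largest is nonnegative. If one is positive and the rest are equal, then the rest are negative. ∎

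**Theorem 2.3.** *$\mathrm{FVR}(R_{\mathrm{OPT}},s)=1-s$ for all $s\in(0,1)$.*

*Proof.* Let $a$ be the winner of an instance in which an $r$-fraction of the voters are $s$-objectors. Every voter contributes at most $1$ to the margin of $a$, and an $s$-objector contributes $-f_i/(1-f_i)\le -s/(1-s)$. Hence
$$0\le\mu(a)\le(1-r)-\frac{rs}{1-s}=1-\frac{r}{1-s},$$
so $r\le1-s$. Theorem 2.1 gives the matching lower bound. ∎

### 2.4 General Weight Functions

For an arbitrary weight function, the converse in Lemma 2.2 shows that this calculation loses nothing.

**Theorem 2.4.** *For a weight function $w$ and $s\in(0,1)$, let*
$$\rho=\sup_{f\in F}\,(1-f)w(f),\qquad \varphi_s=\inf_{g\in F,\ g\ge s} g\,w(g).$$
*Then*
$$\mathrm{FVR}(R^w,s)=\frac{\rho}{\rho+\varphi_s},$$
*where the right-hand side is read as $1$ if $\rho=\infty$.*

*Proof.* Note that $\rho>0$ and $0\le\varphi_s<\infty$.

For the upper bound, we may assume that $\rho<\infty$. Every voter contributes at most $\rho$ to the winner's margin, and an $s$-objector contributes at most $-\varphi_s$. The fraction $r$ of $s$-objectors therefore satisfies $(1-r)\rho-r\varphi_s\ge0$, that is, $r\le\rho/(\rho+\varphi_s)$.

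For the lower bound, take any rational $r$ with $0<r<\rho/(\rho+\varphi_s)$. Then $(1-r)\rho-r\varphi_s>0$, so there are $f,g\in F$ with $g\ge s$ and
$$(1-r)(1-f)w(f)-r\,g\,w(g)>0. \tag{1}$$
Let $m$ be a common denominator of $f$, $g$, and $r$. Among $m$ candidates, pick a candidate $a$, a set $X$ of size $fm$ containing $a$, and a set $Y$ of size $gm$ avoiding $a$. Let $\sigma$ be a permutation that fixes $a$ and moves the other candidates in a single cycle. For each $j=1,\dots,m-1$, create $(1-r)m$ voters with ballot $\sigma^j(X)$ and $rm$ voters with ballot $\sigma^j(Y)$.

The multiset of ballots is invariant under $\sigma$, so all candidates other than $a$ are tied. By Lemma 2.2, $\mu(a)$ is the left-hand side of (1), and thus $a$ wins. The voters with ballots $\sigma^j(Y)$ are $s$-objectors, which gives $\mathrm{FVR}(R^w,s)\ge r$. ∎

If $w$ is nondecreasing, then $\varphi_s=s\,w(s)$, where for irrational $s$ we read $w(s)$ as the limit from the right. The guarantees that HPS establish for particular rules now follow by substitution.

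| Rule | $w(f)$ | $\rho$ | $\varphi_s$ | $\mathrm{FVR}(R^w,s)$ |
|---|---|---|---|---|
| $s$-threshold | $\mathbb I[f\ge s]$ | $1-s$ | $s$ | $1-s$ |
| Approval voting | $1$ | $1$ | $s$ | $\dfrac1{1+s}$ |
| $p$-power, $p>0$ | $f^p$ | $\dfrac{p^p}{(1+p)^{1+p}}$ | $s^{1+p}$ | $\dfrac{p^p}{p^p+(s(1+p))^{1+p}}$ |

The last row uses that $x^p(1-x)$ attains its maximum on $[0,1]$ at $x=p/(1+p)$.

It remains to prove uniqueness.

**Theorem 2.5.** *A scoring rule $R^w$ is FVR-optimal if and only if there is a constant $c>0$ with $w(f)=c/(1-f)$ for all $f\in F$.*

*Proof.* Scaling $w$ does not change the highest-scoring candidates, so sufficiency is Theorem 2.3. Suppose that $R^w$ is FVR-optimal, and let $f\in F$. By Theorem 2.4, $\rho$ is finite and $\rho/(\rho+\varphi_f)=1-f$. Rearranging and using the definitions of $\varphi_f$ and $\rho$, we get
$$f\rho=(1-f)\varphi_f\le f(1-f)w(f)\le f\rho .$$
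Equality holds throughout, so $w(f)=\rho/(1-f)$. ∎

## 3 Discussion

The margin explains where the optimal weight comes from. A voter who approves an $f$-fraction of the candidates lifts each of them above the average by $(1-f)w(f)$. A scoring rule is FVR-optimal exactly when this amount does not depend on $f$, that is, when all supporters of a candidate count equally (full ballots aside).

The one step that we have kept from the original proof is the comparison with the average. Appendix A shows that it is forced in a limited but precise sense: a proof that adds up the winner's comparisons with its rivals, using fixed multipliers, must use equal multipliers. We have not revisited the multi-winner extensions of HPS.

## A The Averaging Step

Nothing in Section 2 depends on this appendix. Fix $m\ge3$, a threshold $s=\ell/m$ with $1\le\ell\le m-1$, and a candidate $a$. Scores are those of $R_{\mathrm{OPT}}$, and $B$ denotes the set of $s$-flexible voters who disapprove $a$.

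**Proposition A.1.** *Suppose that nonnegative numbers $(\lambda_b)_{b\ne a}$ satisfy*
$$(1-s)n-|B|\ \ge\ \sum_{b\ne a}\lambda_b\big(\mathrm{sc}(a)-\mathrm{sc}(b)\big)$$
*in every instance with these $m$ candidates. Then all the $\lambda_b$ are equal.*

*Proof.* Both sides are additive over voters, and both vanish when every $\ell$-subset of $M$ is cast exactly once. The inequality is therefore an equality for each single ballot $A$ of size $\ell$. This gives
$$\sum_{b\in A}\lambda_b=s(1-s)\ \text{ if } a\notin A,\qquad \sum_{b\notin A}\lambda_b=(1-s)^2\ \text{ if } a\in A.$$
Thus all subsets of $M\setminus\{a\}$ of size $d=\min(\ell,m-\ell)$ have the same sum. Since $1\le d\le m-2$, for any two rivals $b$ and $b'$ some such subset contains $b$ but not $b'$. Exchanging them shows that $\lambda_b=\lambda_{b'}$. ∎
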